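# A short proof of the Enomoto–Ota conjecture for large graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coll, Halperin, Magnant and Salehi Nowbandegani used the Regularity Lemma to prove that every sufficiently large $n$-vertex graph with $\sigma_2\ge n+k-1$ can be partitioned into $k$ paths with prescribed starting vertices and orders. We give a short elementary proof. The only results we quote are Menger's theorem and Hoeffding's inequality.

## 1. Introduction

Let $\sigma_2(G)$ be the minimum of $d(u)+d(v)$ over distinct nonadjacent vertices $u,v$ of $G$, with $\sigma_2=\infty$ for complete graphs.

**Theorem 1.** *For every $k\ge1$ there is $n_0$ with the following property. Let $G$ be a graph on $n\ge n_0$ vertices with $\sigma_2(G)\ge n+k-1$. Let $x_1,\dots,x_k$ be distinct vertices, and let $n_1,\dots,n_k$ be positive integers with sum $n$. Then $V(G)$ can be partitioned into paths $P_1,\dots,P_k$ such that $P_i$ starts at $x_i$ and has $n_i$ vertices.*

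**Previous work.** Enomoto and Ota [3] conjectured this for all $n$ and proved several cases, including $k\le3$. Kawarabayashi [6] obtained the conclusion from a degree-sum bound of roughly $4n/3$. Magnant and Martin [7] proved a version with approximately prescribed orders, and Hall, Magnant and Wang [4] proved a non-spanning version.

Theorem 1 is due to Coll, Halperin, Magnant and Salehi Nowbandegani [2], and theirs is the only earlier proof we know. It uses the Regularity Lemma, paths in super-regular pairs, an absorbing argument, theorems on panconnected and bipanconnected graphs, and three extremal lemmas.

**What is new.** We prove Theorem 1 in full without regularity, absorption or panconnectedness. As in [2], graphs with a large independent set or a small cutset are treated separately. Each case now rests on one simple step.

* If $G$ has neither, then a random partition into linear-sized parts makes every part Hamilton-connected (Section 3).
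* If $G$ has a large independent set, we first find a partition with the correct *parities*, and then move vertices two at a time (Section 4). This replaces the longest argument in [2] and needs no exact count of the imbalance between the two sides.
* If $G$ has a small cutset, we route the paths across it and apply the first case to the sides (Section 5).

We do not estimate $n_0$, and we make no claim about small $n$.

**Notation and tools.** We write $\delta,\kappa,\alpha$ for minimum degree, connectivity and independence number. We write $u\sim v$ for adjacency, $|F|$ for the number of vertices of $F$, and $d_S(v)$ for the number of neighbours of $v$ in $S$. A graph is *Hamilton-connected* if every two vertices are the ends of a spanning path. We use two standard results.

* *Menger's theorem* [8]. In a $t$-connected graph, any two vertices are joined by $t$ internally disjoint paths. Any two sets of at least $t$ vertices are joined by $t$ disjoint paths, where one-vertex paths are allowed.
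* *Hoeffding's inequality* [5]. A sum of at most $n$ independent $\{0,1\}$-valued variables differs from its mean by more than $n^{2/3}$ with probability at most $2\exp(-2n^{1/3})$.

## 2. Two lemmas on paths

The first lemma is Ore's crossing argument [10]. Let $S=w_1\dots w_m$ be a sequence of distinct vertices in which consecutive terms are adjacent, except possibly for one pair $a=w_\ell$, $b=w_{\ell+1}$. Call $S$ *repairable* if some path from $w_1$ to $w_m$ has exactly the vertices of $S$.

**Lemma 2.**

(i) *If $a\sim w_t$ and $b\sim w_{t+1}$ for some $t$, then $S$ is repairable.*

(ii) *If $S$ is not repairable, then $a\not\sim b$ and $d_S(a)+d_S(b)\le m$. The bound improves to $m-1$ if $b=w_m$.*

*Proof.* For (i), reverse the segment $w_{t+1}\dots a$ if $t<\ell$, and the segment $b\dots w_t$ if $t>\ell$.

For (ii), clearly $a\not\sim b$. By (i), the sets $\{t: 1\le t<m,\ a\sim w_t\}$ and $\{t: 1\le t<m,\ b\sim w_{t+1}\}$ are disjoint. Neither contains $\ell$, so together they have at most $m-2$ elements. They account for all edges from $a$ or $b$ to $S$, except possibly $aw_m$ and $bw_1$. ∎

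The second lemma is a variant of a theorem of Nash-Williams [9]. We prove it by the successor argument of Chvátal and Erdős [1].

**Lemma 3.** *Let $F$ be a 3-connected graph on $r$ vertices with $\sigma_2(F)\ge r-s$. If $F$ is not Hamilton-connected, then it has a vertex $v$ and an independent set $I$ disjoint from $N(v)$ such that*
$$d(v)\ge r/2-s\qquad\text{and}\qquad |I|\ge r/2-2s-1 .$$

*Proof.* Choose $x,y$ that are not the ends of a spanning path. Let $P$ be a longest path from $x$ to $y$, and let $D$ be a component of $F-P$. Contract $D$ to a single vertex $w$, obtaining a simple graph $F'$. Then $P$ is still a longest $x$–$y$ path in $F'$, so no two neighbours of $w$ are consecutive on $P$. These neighbours therefore form a cutset of $F$, and $d(w)\ge3$.

Let $I$ be the set of their successors on $P$. Then $|I|\ge d(w)-1\ge2$, and there are no edges between $I$ and $D$. Take any $a,b\in I$ with $a$ before $b$, and let $a^-,b^-$ be their predecessors. Consider the sequence
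$$S=x\dots a^-\,w\,b^-\dots a\;b\dots y,$$
in which $b^-\dots a$ follows $P$ backwards. It is not repairable in $F'$, since it has more vertices than $P$. Thus $a\not\sim b$, and so $I$ is independent.

Also, $a$ and $b$ have no common neighbour outside $S$, since it could be inserted between them. Lemma 2(ii) now gives
$$r-s\le d(a)+d(b)\le |F'|=r-|D|+1 .$$
Hence $|D|\le s+1$, and one of $a,b$ has degree at most $r/2$. Any $v\in D$ is nonadjacent to that vertex, so $d(v)\ge r/2-s$. Finally, $|I|\ge d(w)-1\ge d(v)-|D|\ge r/2-2s-1$. ∎

## 3. Robust graphs

Fix $k$ and suppose that Theorem 1 fails. Then there is a sequence of counterexamples $(G,x_1,\dots,x_k,n_1,\dots,n_k)$ with $n\to\infty$. We may assume that $n_k\ge n/k$.

All asymptotic notation refers to this sequence, and $\Omega(n)$ means at least $cn$ for some constant $c>0$. Estimates stated for all vertices of a set are uniform over that set. We pass to subsequences, finitely many times, without comment. In particular, **any given quantity between $0$ and $n$ may be assumed to be either $o(n)$ or $\Omega(n)$.** We reach a contradiction by finding the required paths for large $n$.

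Call a subgraph $F$ of $G$ *robust* if
$$\sigma_2(F)\ge |F|-o(n),\qquad \kappa(F)=\Omega(n),\qquad \alpha(F)\le |F|/2-\Omega(n).$$
Deleting $o(n)$ vertices preserves robustness.

**Lemma 4.** *Let $F$ be robust. Let $y_1,\dots,y_h$ be distinct vertices of $F$, where $h\le k$, and let $m_1,\dots,m_h$ be positive integers with sum $|F|$. Then $V(F)$ can be partitioned into $h$ paths, the $i$th starting at $y_i$ and having $m_i$ vertices. If $m_h=\Omega(n)$, we may also prescribe the last vertex $z\notin\{y_1,\dots,y_h\}$ of the $h$th path.*

*Proof.* Since $\delta(F)=\Omega(n)$, the paths with $m_i=o(n)$ can be built greedily, avoiding each other and the other prescribed vertices. After deleting them, we may assume that every $m_i$ is $\Omega(n)$. Then each $p_i=m_i/|F|$ is bounded away from $0$.

For each vertex $v$, fix a maximal matching $M_v$ in $F-N(v)$. For each pair $u,v$, fix $\kappa(F)$ internally disjoint $u$–$v$ paths. At least half of these have at most $2n/\kappa(F)=O(1)$ inner vertices.

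Partition $V(F)$ into $U_1,\dots,U_h$ by putting each vertex independently into $U_i$ with probability $p_i$. By Hoeffding's inequality and a union bound over $O(n^2)$ events, some outcome satisfies the following for all $i,u,v$:

(a) $|U_i|=m_i\pm o(n)$ and $d_{U_i}(v)=p_i\,d_F(v)\pm o(n)$;

(b) $U_i$ contains $p_i^2|M_v|\pm o(n)$ edges of $M_v$;

(c) $U_i$ contains the interiors of $\Omega(n)$ of the fixed $u$–$v$ paths.

Move $o(n)$ vertices so that $|U_i|=m_i$ and $y_i\in U_i$ for all $i$, and $z\in U_h$ if $z$ is prescribed. Properties (a)–(c) persist. It suffices to show that each $F[U_i]$ is Hamilton-connected.

Suppose that $F[U_i]$ is not. It is 3-connected by (c), and $\sigma_2(F[U_i])\ge m_i-o(n)$ by (a). Lemma 3 gives $v\in U_i$ and an independent set $I\subseteq U_i\setminus N(v)$ such that both $d_{U_i}(v)$ and $|I|$ are at least $m_i/2-o(n)$. Hence $d_{U_i}(v)=m_i/2\pm o(n)$, and so $d_F(v)=|F|/2\pm o(n)$ by (a).

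Moreover, $I$ contains all but $o(n)$ vertices of $U_i\setminus N(v)$. So $U_i$ contains only $o(n)$ edges of $M_v$, and $|M_v|=o(n)$ by (b). By maximality of $M_v$, the vertices of $F$ outside $N(v)\cup V(M_v)$ form an independent set. It has size $|F|/2\pm o(n)$, contradicting robustness. ∎

If $G$ is robust, Lemma 4 gives the required paths. Two cases remain.

## 4. A large independent set

Suppose that $\kappa(G)=\Omega(n)$ and $\alpha(G)\ge n/2-o(n)$.

**Step 1: the parities.** This step reproves an easy case of the results of [3]. Choose disjoint paths $P_1,\dots,P_{k-1},P$ starting at $x_1,\dots,x_k$ respectively, with
$$|P_i|\in\{1,2\}\quad\text{and}\quad |P_i|\equiv n_i\pmod 2\qquad(i<k).$$
Such paths exist because $\delta(G)=\Omega(n)$. Among all choices, take one with $P$ longest. We claim that the paths cover $G$.

Otherwise let $W$ be the set of uncovered vertices, let $v\in W$, and let $u$ be the last vertex of $P$. Then $u$ has no neighbour in $W$. We count the edges from $u$ and $v$.

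* At most $|W|-1$ go to $W$.
* At most $|P|$ go to $P$, by Lemma 2(ii) applied to the sequence $Pv$.
* At most $|P_i|+1$ go to each $P_i$. Otherwise $P_i=x_iy$ with $y$ adjacent to both $u$ and $v$. We could then replace $P_i$ by $x_iv$ and append $y$ to $P$.

Thus $d(u)+d(v)\le n+k-2$, a contradiction.

**Step 2: the orders.** Take an independent set $A$ of size $n/2-o(n)$. After discarding at most one vertex, all its vertices have degree at least $n/2$. Each is therefore adjacent to all but $o(n)$ vertices outside $A$, and only $o(n^2)$ edges are missing between $A$ and its complement. Hence there is a set $B$ of $n/2-o(n)$ vertices outside $A$, each adjacent to all but $o(n)$ vertices of $A$.

We repeatedly move one vertex of $A$ and one vertex of $B$ from $P$ to an *unfinished* path $P_i$, that is, one with $|P_i|<n_i$. By parity we never overshoot, so $|P|\ge n_k\ge n/k$ throughout. The numbers $|P\cap A|-|P\cap B|$ and $|P\setminus(A\cup B)|$ never change, and both are $o(n)$. Since $A$ is independent, all but $o(n)$ vertices of $P\cap A$ are preceded and followed on $P$ by vertices of $B$. Thus, uniformly throughout the process:

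> $(*)$ Directed from $x_k$, the path $P$ has $|P|/2\pm o(n)$ edges from $A$ to $B$, $|P|/2\pm o(n)$ edges from $B$ to $A$, and $o(n)$ other edges.

Here is the move. Suppose that the last vertex $u$ of an unfinished path $P_i$ has $\Omega(n)$ neighbours on $P$. By $(*)$, there are consecutive vertices $a,y,z,b$ on $P$, alternating between the two classes $A$ and $B$, with $u\sim y$. Remove $y,z$ from $P$ and append them to $P_i$.

The vertices $a,b$ lie in different classes. By $(*)$, what remains of $P$ has $\Omega(n)$ edges $ww'$ directed from the class of $b$ to the class of $a$. All but $o(n)$ of these satisfy $a\sim w$ and $b\sim w'$. So Lemma 2(i) turns $P-y-z$ into a path starting at $x_k$, which is our new $P$.

First make this move once for each unfinished path. This is possible because $\delta(G)=\Omega(n)$ and $P$ misses at most $4k$ vertices during these moves. From then on, every unfinished path ends in $A\cup B$, so its last vertex has at least $|P|/2-o(n)$ neighbours on $P$. We can therefore continue until $|P_i|=n_i$ for all $i<k$, and then take $P_k=P$.

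## 5. A small cutset

Suppose finally that $\kappa(G)=o(n)$.

Call a set $U$ of $\Omega(n)$ vertices *dense* if all its vertices satisfy $d_U(v)\ge |U|/2-o(n)$, and all but $o(n)$ of them, the *typical* ones, satisfy $d_U(v)\ge|U|-o(n)$. In this case $\alpha(G[U])=o(n)$. Also $\kappa(G[U])\ge|U|/3$: after fewer than $|U|/3$ deletions, every vertex still has a typical neighbour, and any two typical vertices still have a common neighbour. So a dense set induces a robust graph.

**Claim.** *$V(G)$ has a partition $K\cup L$ in which $L$ is dense, and $K$ is either dense or a clique of size $o(n)$.*

*Proof.* Partition $V(G)$ into $K_0,T,L_0$, with $|T|=o(n)$, $1\le|K_0|\le|L_0|$, and no edges between $K_0$ and $L_0$. Vertices of $K_0$ have degree at most $n-|L_0|$. So any vertex with a non-neighbour in $K_0$ has degree at least $|L_0|$. In particular, each vertex of $L_0$ is adjacent to all but at most $|T|$ vertices of $L_0$. By symmetry, the same holds within $K_0$.

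If $|K_0|=o(n)$, let $K$ be the set of vertices of degree less than $n/2$. This is a clique disjoint from $L_0$, so $|K|=o(n)$ and its complement is dense.

Now let $|K_0|=\Omega(n)$. Each vertex of $T$ either is adjacent to all of $K_0$ or has degree at least $|L_0|\ge(|K_0|+|L_0|)/2$. In both cases it has at least $|U|/2-|T|$ neighbours in $U$ for some $U\in\{K_0,L_0\}$. Assign each vertex of $T$ to such a side. Both resulting sets are dense. ∎

If both sides are dense, name them so that $\sum_{i:\,x_i\in K}n_i\ge|K|$.

Any two nonadjacent vertices have at least $k+1$ common neighbours, so $G$ is $(k+1)$-connected. As in [2], we use Menger's theorem to leave $K$. Choose $x_0\notin\{x_1,\dots,x_k\}$, in $K$ if possible. There are disjoint paths $Q_0,\dots,Q_k$ from $x_0,\dots,x_k$ to $L$. Shorten them so that each is induced and meets $L$ only in its last vertex. Each then has at most $2\alpha(G[K])+1=o(n)$ vertices.

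To *export* $P_i$ is to decide that it follows $Q_i$ and then stays in $L$. If it reaches $n_i$ vertices while still in $K$, it stops there.

**Case 1: $K$ is a clique of size $o(n)$.** Export all the paths. If any vertices of $K$ remain unused, then $x_0\in K$, and we extend $Q_0$ beyond $x_0$ so that it contains all of them. Amend the plan for $P_k$ so that it finishes by traversing $Q_0$ backwards from its end $z\in L$.

Now $K$ is covered. It remains to partition $L$ into at most $k$ paths with prescribed starts and orders, where the piece of $P_k$ has $n_k-o(n)$ vertices and must end at $z$. Lemma 4 does this.

**Case 2: $K$ is dense.** The last edge $e$ of $Q_0$ joins $K$ to $L$ and is disjoint from $Q_1,\dots,Q_k$.

Initially, plan each $P_i$ to lie entirely on the side containing $x_i$. Then export the paths that start in $K$, one at a time. The number of vertices that the plan requires in $K$ starts at $|K|$ or more and ends at $o(n)$. So some export lowers it from $|K|+t_1$ to $|K|-t_2$, where $t_1\ge0$ and $t_2>0$. The path concerned has at least $t_1+t_2$ vertices in $K$ before this export, and exactly $t_1+t_2$ in $L$ afterwards.

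Stop just before this export if $t_1\le t_2$, and just after it otherwise. Put $t=\min(t_1,t_2)$. Delete from $K$ the $o(n)$ vertices used by exported paths; both sides remain dense.

On each side the plan now asks for some paths with prescribed starts and orders. On one side, $U$, the orders sum to $|U|+t$, and one of them is at least $2t$. On the other side, $U'$, they sum to $|U'|-t$. Let $m$ be the largest order required in $U$. Then
$$m-t\ \ge\ m/2\ \ge\ |U|/(2k)=\Omega(n).$$
Shorten the corresponding piece to $m-t$ vertices, and require its last vertex to be the end of $e$ in $U$. If $t>0$, let it then cross $e$ and finish with $t$ vertices in $U'$.

The orders now sum to $|U|$ and $|U'|$ respectively, with at most $k$ pieces on each side. Applying Lemma 4 to both sides gives the required paths.

In every case we have contradicted the choice of $G$. This proves Theorem 1. ∎
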